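\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\def\mH{\mathcal{H}}
\def\bx{\mathbf{x}}

\title{Note About the Solution of the Lapse Constraint in Healthy Extended Ho\v{r}ava-Lifshitz Gravities with $z=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study, non-perturbatively and on closed three-dimensional slices, the sixth order constraint that determines the lapse in healthy extended Ho\v{r}ava-Lifshitz gravity and in its $F(R)$ version. For an open set of couplings we prove that it has a smooth positive solution for all canonical data, up to one global condition, and that generic data have a finite, odd number of branches. In the $F(R)$ theory the lapse is always unique if the potential is strictly convex in the derivatives of $N$, while every non-convex potential admits data with two lapses and data with a degenerate Dirac matrix. In the ordinary theory the same failures occur whenever two marginal couplings leave an explicit bounded region.
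\end{abstract}

\section{Introduction and Summary}

Ho\v{r}ava's proposal \cite{Horava} makes gravity power-counting renormalizable by means of a preferred foliation and a potential with up to six spatial derivatives ($z=3$). When the lapse $N$ varies in space, the potential may also depend on $a_i=\partial_iN/N$. This is the healthy extension of Blas, Pujol\`as and Sibiryakov \cite{BPS}. The same extension can be made in the modified $F(R)$ theories of \cite{CNOOT}.

Kluso\v{n} \cite{Kluson} found that in these theories the momentum $p_N$ and the scalar constraint are of the second class. He suggested that the constraint can be solved for $N$, which would leave a reduced phase space with canonical brackets. Donnelly and Jacobson \cite{DJ} showed that on a closed slice one global first class constraint survives, and they performed the reduction formally. They also solved the constraint in the two-derivative truncation, where it is a linear Schr\"odinger equation for $\sqrt N$. The asymptotically flat case of this truncation was treated in \cite{BR,BRS}.

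In the full theory the constraint is a nonlinear equation of sixth order, with no such linearization and no maximum principle. Its consistency was left open in \cite{BR}. In \cite{DJ} it was expected that for generic couplings the Dirac matrix has no zero modes except the rescaling of $N$. The determinant of this matrix enters the path integral of the theory \cite{BBD,BDHRS}. To our knowledge, neither existence nor uniqueness of the lapse has been established non-perturbatively for a $z=3$ potential.

In this note we address both questions, and we find the following.
\begin{enumerate}
\item Take any $z=3$ potential with a non-zero sixth order term in the lapse kernel. Once the single coupling of $(a_ia^i)^3$ passes a threshold, the local part of the constraint has a smooth positive solution for all canonical data.
\item For these couplings, an open dense set of data has a finite, odd number of solutions. The reduction of \cite{Kluson,DJ} is valid on each branch.
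\item In the $F(R)$ theory, uniqueness is decided by convexity. A strictly convex potential gives one non-degenerate solution for all data, so the reduction is global. Any non-convex potential has data with two lapses, and data with an additional zero mode, that satisfy all constraints. Every quadratic action of \cite{BPS} with a definite lapse kernel has a strictly convex completion.
\item In the ordinary theory both failures occur unless two marginal couplings obey $0\le\gamma\le4\beta(1-3\beta)$. This region is sharp for plane symmetric lapses. The operator $a_i\Delta^2a^i$ of \cite{BPS} lies outside it.
\end{enumerate}
Thus the suggestion of \cite{Kluson}, in the form given in \cite{DJ}, holds locally and generically for these couplings. As a global statement it holds for strictly convex potentials and fails for an open set of others.

Some of the ingredients are known from other problems. Integrands of the form $N W(\nabla^kN/N)$ with convex $W$ are familiar from Fisher information, see \cite{Bobkov} for higher derivatives. Weighted estimates for $\ln N$ by integration by parts are standard for quantum diffusion equations \cite{JM}. Multiple solutions caused by a lapse equation also occur, for a different reason, in the conformal thin sandwich system \cite{BOP}.

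Section \ref{second} sets up the constraint. Section \ref{third} proves existence and section \ref{fourth} constructs the reduced phase space. Sections \ref{fifth} and \ref{sixth} treat uniqueness in the $F(R)$ theory and in the ordinary theory.

\section{Hamiltonian Formulation of Healthy Extended $F(R)$ Ho\v{r}ava-Lifshitz Gravity}\label{second}

Let $\Sigma$ be a closed connected three-manifold. Fields are smooth unless stated otherwise, and $N>0$. An integral without a measure is taken over $\Sigma$ with $\sqrt g\,d^3\bx$, and $|\Sigma|=\int1$. We write $H^m$ for the $L^2$ Sobolev spaces.

With auxiliary fields $A,B$ the action is
\begin{align}
S=\int dt\,d^3\bx\sqrt g\,\Big\{&N\big[B(K_{ij}K^{ij}-\lambda K^2-V-A)+F(A)\big]\nonumber\\
&-2\mu K(\partial_tB-N^i\partial_iB)-2\mu N\Delta B\Big\}\ .
\end{align}
Here $V$ is any parity even scalar polynomial of dimension at most six in $a_i$, the spatial curvature and their covariant derivatives. We assume that $\mu\neq0$ and that $F'$ is a diffeomorphism from an interval onto $(0,\infty)$, as for $F=A+A^2$. Then $B>0$, and $A$ is eliminated by $F'(A)=B$. The Legendre transformation gives \cite{Kluson,COT}
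\begin{equation}
H=\int d^3\bx\,\big(N(\mH_T+\sqrt gBV)+N^i\mH_i+v^Np_N+v^ip_i\big)\ ,
\end{equation}
where, in the form of \cite{COT},
\begin{align}
\mH_T&=\frac1{\sqrt g}\Big(\frac{\hat p^{ij}\hat p_{ij}}B-\frac{p\,\pi}{3\mu}-\frac{1-3\lambda}{12\mu^2}B\pi^2\Big)+\sqrt g\,\big(BA-F(A)+2\mu\Delta B\big)\ ,\nonumber\\
\mH_i&=-2g_{ik}\nabla_jp^{jk}+\pi\partial_iB\ .\label{HT}
\end{align}
Here $\pi$ is conjugate to $B$, and $p$ and $\hat p^{ij}$ are the trace and the traceless part of $p^{ij}$. By the \emph{ordinary theory} we mean that of \cite{BPS}, in which $B=1$, $\pi$ is absent, $\lambda\ne1/3$ and
\begin{equation}\label{HTord}
\mH_T=\frac1{\sqrt g}\Big(\hat p^{ij}\hat p_{ij}+\frac{p^2}{3(1-3\lambda)}\Big)\ .
\end{equation}
Sections \ref{third} and \ref{fourth} apply to both theories.

Expand $\int NV$ on flat space with $N=1+n$, and let $\sigma\int|\nabla^3n|^2$ be the quadratic term with six derivatives. We assume throughout that $\sigma\ne0$. Either sign is allowed. Define
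\begin{equation}
W=\frac V\sigma\ ,\qquad U[N]=\int BNW\ ,\qquad h=\frac{\mH_T}{\sigma\sqrt g}\ ,
\end{equation}
and define $E(N)$ by $\delta U=\int E(N)\,\delta N$. Preservation of $p_N\approx0$ gives the constraint
\begin{equation}
\mathcal C=\sigma\sqrt g\,\big(E(N)+h\big)\approx0\ .
\end{equation}
Since $U$ is homogeneous of degree one, $E$ is invariant under constant rescalings of $N$, and $\int NE(N)=U[N]$. Following \cite{DJ} we split $\mathcal C=0$ into the equation
\begin{equation}\label{lapse}
E(N)+h=\varepsilon\ ,\qquad\int N=1
\end{equation}
for $N$ and a constant $\varepsilon$, and the global condition $\varepsilon=0$. Any solution obeys
\begin{equation}\label{eps}
\varepsilon=U[N]+\int hN\ .
\end{equation}

The Dirac matrix is governed by the operator $M\psi=N\,\partial_tE(N+tN\psi)|_{t=0}$, since
\begin{equation}
\Big\{\mathcal C,\int d^3\bx\,N\psi\,p_N\Big\}=\frac{\sigma\sqrt g}N\,M\psi\ ,\qquad\int\chi M\psi=U''[N\chi,N\psi]\ .
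\end{equation}
This operator is symmetric and annihilates constants. We call $N$ \emph{non-degenerate} if $M$ has no other zero modes.

We now bring $U$ to a normal form. Put $N=e^\phi$ and $\phi_k=\nabla^k\phi$, and give $\phi_k$ the weight $k$. In a monomial that contains $\phi_k$ with $k\ge4$, the other factors have weight at most two. Repeated integration by parts therefore removes all such $\phi_k$. Up to commutators, the contractions of $\phi_3\phi_3$ are $|\phi_3|^2$ and $|\nabla\Delta\phi|^2$. Two integrations by parts turn the second into the first, plus terms at most linear in $\phi_3$. Hence
\begin{equation}\label{normal}
U=\int e^\phi\Big[B\big(|\phi_3|^2+P(\phi_1,\phi_2,\phi_3)+\kappa|\phi_1|^6\big)+L(\bx,\phi_1,\phi_2,\phi_3)\Big]\ .
\end{equation}
The polynomial $P$ has weight six and constant coefficients, is at most linear in $\phi_3$, and has no $|\phi_1|^6$ term. The polynomial $L$ has weight at most five and smooth coefficients built from $g$ and $B$. The coupling of $(a_ia^i)^3$ in $W$ shifts $\kappa$ and changes nothing else. We also see that $M$ is elliptic, with principal part $-2BN\Delta^3$.

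\section{Existence of the Lapse}\label{third}

We shall solve (\ref{lapse}) by minimizing (\ref{eps}). The difficulty is that the weight $e^\phi$ in (\ref{normal}) gives no control where $N$ is small, so a minimizer might vanish somewhere. We exclude this by a second estimate, without the weight, which comes from the variation $\delta N=1$.

For $k=1,2,3$ let
\begin{equation}
I_k=\int Be^\phi|\phi_k|^{6/k}\ ,\qquad J_k=\int B|\phi_k|^{6/k}\ ,
\end{equation}
and let $I_0=\int Be^\phi$. We call $V$ \emph{coercive} if there are constants $c>0$ and $C$, locally uniform in $(g,B)$, such that for all $N$
\begin{equation}\label{coer}
U[N]\ge c(I_1+I_3)-CI_0\ ,\qquad-\int E(N)\ge c(J_1+J_3)-C\ .
\end{equation}
Here $\int E(N)$ is the derivative of $U$ in the direction $\delta N=1$. Both inequalities extend by continuity to $\phi\in H^3$.

\paragraph{Coercivity for large $\kappa$.}
With $\rho=Be^\phi$ we have $I_2=-\int\nabla_j\phi\,\nabla_i(\rho|\phi_2|\nabla^i\nabla^j\phi)$. H\"older's inequality gives
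\begin{equation}
I_2\le3I_1^{1/6}I_2^{1/3}I_3^{1/2}+I_1^{1/3}I_2^{2/3}+\|\nabla\ln B\|_\infty I_0^{1/6}I_1^{1/6}I_2^{2/3}\ .
\end{equation}
By Young's inequality, for every $\eta>0$,
\begin{equation}\label{interp}
I_2\le\eta I_3+C_\eta I_1+CI_0\ ,
\end{equation}
where $C_\eta$ depends on $\eta$ alone. The same argument with $\rho=B$ gives $J_2\le\eta J_3+C_\eta J_1+C$. Young's inequality also gives the pointwise bound
\begin{equation}
|BP+L|\le B\Big(\tfrac14|\phi_3|^2+C_P\big(|\phi_2|^3+|\phi_1|^6\big)+C\Big)\ ,
\end{equation}
where $C_P$ depends only on $P$. Taking $\eta=1/(4C_P)$ we obtain
\begin{equation}\label{est1}
U\ge\tfrac12I_3+(\kappa-\kappa_1)I_1-CI_0\ ,
\end{equation}
with $\kappa_1$ depending only on $P$.

For $\delta N=1$ we have $\delta\phi=e^{-\phi}$. Then $e^\phi\delta\phi_k=-\phi_k+\dots$, where the dots have weight $k$ and contain only $\phi_j$ with $j<k$. So $e^\phi|\phi_3|^2$ contributes $(1-2)|\phi_3|^2$ plus terms linear in $\phi_3$, and $e^\phi|\phi_1|^6$ contributes $(1-6)|\phi_1|^6$. Therefore
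\begin{equation}
-\int E(N)=\int\Big[B\big(|\phi_3|^2+\tilde P+5\kappa|\phi_1|^6\big)+\tilde L\Big]\ .
\end{equation}
Here $\tilde P$ is determined by $P$, has weight six and is at most linear in $\phi_3$, while $\tilde L$ has weight at most five. The previous argument now yields
\begin{equation}\label{est2}
-\int E(N)\ge\tfrac12J_3+(5\kappa-\kappa_2)J_1-C\ ,
\end{equation}
with $\kappa_2$ depending only on $P$. Thus $V$ is coercive if $\kappa>\kappa_*=\max(\kappa_1,\kappa_2/5)$. The constants $\kappa_1,\kappa_2$ can be chosen continuous in $P$, so this condition defines an open set of couplings.

\paragraph{The minimizer.}
Let $V$ be coercive. For $\delta>0$ we minimize
\begin{equation}
G_\delta=U[N]+\int hN+\delta\int N^{-1}\ ,\qquad\phi\in H^3\ ,\quad\int N=1\ .
\end{equation}
Along a minimizing sequence $I_1$, $I_3$ and $\int N^{-1}$ are bounded. Hence $v=N^{1/6}$ is bounded in $W^{1,6}\subset C^{0,1/2}$. If $v$ has its minimum $m$ at $\bx_0$, then
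\begin{equation}
\int N^{-1}\ge\int\big(m+C\,d(\bx,\bx_0)^{1/2}\big)^{-6}\ .
\end{equation}
In three dimensions the right side diverges as $m\to0$. So $\phi$ is bounded in $L^\infty$, and then in $H^3$.

Along a weakly convergent subsequence, $\phi$ and $\phi_1$ converge uniformly and $\phi_2$ converges in $L^4$. All terms of (\ref{normal}) then converge except the first, which is lower semicontinuous. Thus a minimizer $N_\delta$ exists. It satisfies weakly
\begin{equation}
E(N_\delta)+h-\delta N_\delta^{-2}=\varepsilon_\delta\ .
\end{equation}
We test this equation with $N_\delta$ and with $1$, and eliminate $\varepsilon_\delta$:
\begin{equation}\label{test}
-\int E(N_\delta)=\int h-|\Sigma|\Big(U[N_\delta]+\int hN_\delta\Big)+\delta\Big(|\Sigma|\int N_\delta^{-1}-\int N_\delta^{-2}\Big)\ .
\end{equation}
The functions $N_\delta$ and $N_\delta^{-2}$ are oppositely ordered and $\int N_\delta=1$. By Chebyshev's integral inequality the last bracket is therefore non-positive. The first bracket is bounded below by the first inequality in (\ref{coer}). The second inequality then bounds $J_1+J_3$ independently of $\delta$.

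By Morrey's inequality $J_1$ bounds the oscillation of $\phi$, and $\int e^\phi=1$ fixes its additive constant. Hence $\ln N_\delta$ is bounded in $H^3$, and it has a weak limit $\ln N$ along a sequence $\delta\to0$. For any competitor $N'$,
\begin{equation}
G_0[N]\le\liminf G_\delta[N_\delta]\le\lim G_\delta[N']=G_0[N']\ .
\end{equation}
So $N$ minimizes $G_0$. It is a strictly positive weak solution of (\ref{lapse}).

\paragraph{Regularity and compactness.}
Varying (\ref{normal}) with $\delta N=\chi/B$ gives
\begin{equation}\label{semi}
\frac{E(e^\phi)}B=2\mathcal D\phi+\mathcal A(\phi)\ ,\qquad\mathcal D=(\nabla^3)^*\nabla^3\ ,\qquad\mathcal A=\sum_{k=0}^3(\nabla^k)^*A_k\ ,
\end{equation}
where $*$ is the formal adjoint. Each $A_k$ is a polynomial in $\phi_1,\phi_2,\phi_3$ of weight at most $6-k$ with smooth coefficients, and $A_3$ does not contain $\phi_3$. For every integer $m\geq3$, the map $\mathcal A:H^m\to H^{m-5}$ is continuous and bounded on bounded sets. This follows from the Sobolev embeddings:
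\begin{itemize}
\item For $m=3$ we have $\phi_1\in L^\infty$ and $\phi_2\in L^6$. So $A_0\in L^1\subset H^{-2}$, $A_1\in L^{3/2}\subset H^{-1}$, $A_2\in L^2$ and $A_3\in H^1$.
\item For $m=4$ we have $\phi_2\in H^2$ and $\phi_3\in H^1$. So $A_0\in L^2$, $A_1,A_2\in H^1$ and $A_3\in H^2$.
\item For $m\ge5$ the space $H^{m-3}$ is an algebra. So $A_0,A_1,A_2\in H^{m-3}$ and $A_3\in H^{m-2}$.
\end{itemize}
Since $\mathcal D$ is elliptic of order six, each use of (\ref{semi}) gains one derivative. If $h\in H^k$ with $k\geq2$, then every $H^3$ solution lies in $H^{k+6}$. For smooth $h$ it is smooth.

The bounds hold for all solutions, and not only for minimizers. Indeed, (\ref{eps}) and (\ref{coer}) bound $\varepsilon$ from below. The integral of (\ref{lapse}) gives
\begin{equation}
c(J_1+J_3)+\varepsilon|\Sigma|\le C+\int h\ ,
\end{equation}
which bounds $\varepsilon$ from above and $\phi$ in $H^3$. If $h_j\to h$ in $H^k$, the corresponding solutions are therefore bounded in $H^{k+6}$. A subsequence converges in $H^{k+5}$, and then by (\ref{semi}) in $H^{k+6}$. We have proved the following.

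\begin{result}\label{r1}
There is a threshold $\kappa_*$, depending only on the other curvature free couplings of dimension six in $W$, such that $V$ is coercive for $\kappa>\kappa_*$. If $V$ is coercive, then for all canonical data equation (\ref{lapse}) has a smooth positive solution. The set of solutions $(\ln N,\varepsilon)$ is compact in $C^\infty$, and the lowest value of $\varepsilon$ is $\min_{\int N=1}\big(U[N]+\int hN\big)$.
\end{result}

\section{Reduced Phase Space}\label{fourth}

Let $y=(g_{ij},p^{ij},B,\pi)$ denote the canonical data. We call $y$, or $h$ at fixed $(g,B)$, \emph{regular} if all solutions of (\ref{lapse}) are non-degenerate. Adding a constant to $h$ only shifts $\varepsilon$, and does not affect regularity.

Let $V$ be coercive and fix $(g,B)$. For $k\ge2$ consider the smooth map
\begin{equation}
\Theta:H^{k+6}/\mathbb R\to H^k/\mathbb R\ ,\qquad\Theta(\phi)=-E(e^\phi)\ .
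\end{equation}
The solutions of (\ref{lapse}) are the points of $\Theta^{-1}(h)$. By section \ref{third} the map is proper. Its derivative $\psi\mapsto-M\psi/N$ is Fredholm of index zero. If $M\psi/N$ is a constant, that constant vanishes, because $\int M\psi=0$. So the derivative is invertible exactly when $N$ is non-degenerate.

The Sard-Smale theorem \cite{Smale} states that the regular values of a smooth Fredholm map between separable Banach manifolds are residual. By properness they are also open here. Smooth functions are dense in each $H^k$, so the smooth regular $h$ are dense in $C^\infty$.

This density carries over to $y$. The tensor $\hat p^{ij}$ is a section of a bundle of rank five over a three-manifold, so after an arbitrarily small perturbation it vanishes nowhere. By (\ref{HT}) or (\ref{HTord}), a pointwise rescaling of $\hat p^{ij}$ then produces any small change of $h$. The regular $y$ also form an open set. Indeed, the bounds of section \ref{third} are locally uniform in $y$, and a limit of degenerate solutions is degenerate.

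For regular $y$ the solutions are isolated and form a compact set, so there are finitely many. By the implicit function theorem they extend to smooth local branches $N_\alpha(y),\varepsilon_\alpha(y)$. Near $y$, the surface $p_N=\mathcal C=0$ is then the union over $\alpha$ of the sets
\begin{equation}
p_N=0\ ,\qquad N=\nu N_\alpha(y)\ ,\quad\nu>0\ ,\qquad\varepsilon_\alpha(y)=0\ .
\end{equation}
The formal reduction of \cite{DJ} can now be carried out on each branch. Since $p_N=0$, the symplectic form restricts to the canonical form in $y$, so the Dirac brackets of these variables are their Poisson brackets. By (\ref{eps}) the Hamiltonian becomes
\begin{equation}\label{Hred}
H_\alpha=\sigma\nu(t)\,\varepsilon_\alpha(y)+\int d^3\bx\,(N^i\mH_i+v^ip_i)\ .
\end{equation}
The number $\varepsilon_\alpha$ is a stationary value of $(U+\int hN)/\int N$, so it may be varied in $y$ at fixed $N$. Hence on $\varepsilon_\alpha=0$ the Hamiltonian (\ref{Hred}) generates the original equations of motion. By local uniqueness, $\varepsilon_\alpha$ is invariant under spatial diffeomorphisms near the identity. It therefore commutes with $\mH_i$, and is of the first class.

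Finally we count the branches. In section \ref{fifth} we exhibit, independently of this count, a coercive $W_c$ that has exactly one solution, non-degenerate, for every $h$. The inequalities (\ref{coer}) are linear in $W$, so they hold uniformly for $(1-t)W+tW_c$ with $0\le t\le1$. The resulting homotopy of $\Theta$ is proper and Fredholm of index one. Given a regular $h$, choose a nearby $h'$ that is a regular value of the homotopy and of both its ends. Then $h'$ has as many solutions as $h$. Its preimage is a compact one-manifold, which has an even number of boundary points. Exactly one of these lies at $t=1$.

\begin{result}\label{r2}
For coercive $V$ the regular data are open and dense in the $C^\infty$ topology. At regular data equation (\ref{lapse}) has a finite, odd number of solutions. On each branch the reduced theory has canonical brackets, the Hamiltonian (\ref{Hred}) and the first class constraints $\varepsilon_\alpha\approx0$ and $\mH_i\approx0$.
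\end{result}

Genericity here refers to the space of all $y$, before these first class constraints are imposed. The local reduction itself needs only the non-degeneracy of the solution in question.

\section{Uniqueness of the Lapse in $F(R)$ Ho\v{r}ava-Lifshitz Gravity}\label{fifth}

Let $X=(X_1,\dots,X_6)$ with $X_k=N^{-1}\nabla_{(i_1}\cdots\nabla_{i_k)}N$. At a given point these tensors can be prescribed freely, and $W$ is a polynomial in them with coefficients built from the metric and the curvature. We call $V$ \emph{convex} if this polynomial $W(X)$ is convex at every point of every metric. We call $V$ \emph{strictly convex} if $W-s(|a|^2+|a|^6)$ has this property for some $s>0$. Every convex potential is thus a limit of strictly convex ones. Direct differentiation gives
\begin{equation}\label{hess}
U''[n,n]=\int BN\,\partial^2W(\delta X,\delta X)\ ,\qquad\delta X_k=\frac{\nabla_{(i_1}\cdots\nabla_{i_k)}n-nX_k}N\ .
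\end{equation}

\paragraph{Strictly convex potentials.}
Write $W=W_1+s|a|^6$ with $W_1$ convex. Then
\begin{equation}
W_1(X)\ge W_1(0)+X\cdot\partial W_1(0)\ ,\qquad X\cdot\partial W_1(X)-W_1(X)\ge-W_1(0)\ .
\end{equation}
In the first inequality, the term linear in $X$ contributes to $U$ the integral of $N$ times a fixed smooth function. Moreover, $-\int E=\int B(X\cdot\partial W-W)$. Hence
\begin{equation}
U\ge sI_1-CI_0\ ,\qquad-\int E\ge5sJ_1-C\ .
\end{equation}
Adding large multiples of these inequalities to (\ref{est1}) and (\ref{est2}) shows that $V$ is coercive, however small $s$ is.

For $n=N\psi$ we have $\delta X_1=\nabla\psi$, so (\ref{hess}) gives
\begin{equation}
\int\psi M\psi\ge2s\int BN|\nabla\psi|^2\ .
\end{equation}
Thus every $N$ is non-degenerate, and $U+\int hN$ is strictly convex on the convex set $\{N>0,\ \int N=1\}$. It has only one critical point there.

An explicit strictly convex family is
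\begin{align}
W_c={}&\Big|\frac{\nabla_i\Delta N}N+\omega a_i\Big|^2+s_1|a|^2+s_2\Big(\frac{\Delta N}N\Big)^2+s_3|a|^6\nonumber\\
&+(c_1R+c_2\Delta R)\frac{\Delta N}N+W_0(g)\ ,\label{example}
\end{align}
with $s_1,s_3>0$, $s_2\ge0$, and arbitrary $\omega,c_1,c_2$ and curvature potential $W_0$. On flat space its lapse kernel is $k^2[(k^2-\omega)^2+s_2k^2+s_1]$. Any polynomial $k^4+e_1k^2+e_0$ that is positive for $k^2\ge0$ has the form of this bracket. Take $\omega=0$ if $e_1\ge0$, and take $\omega=-e_1/2$, $s_2=0$ otherwise. The second line of (\ref{example}) supplies all the other quadratic operators listed in \cite{BPS}. So (\ref{example}) reproduces every quadratic action of \cite{BPS} whose lapse kernel is definite in this sense.

\paragraph{A mechanism for non-uniqueness.}
Let $\Sigma$ be a torus on which $x^1$ has period $2\ell$, and let $\tau$ be the shift of $x^1$ by $\ell$. Call a function odd if $\tau^*n=-n$. Suppose that $g,B,N$ are $\tau$-invariant, and that
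\begin{enumerate}
\item[(a)] $U''$ at $(g,1,1)$ is positive definite on odd functions;
\item[(b)] $U''$ at $(g,B,N)$ is negative on some odd function.
\end{enumerate}
Put $B_t=1-t+tB$ and $N_t=1-t+tN$. We claim that some $N_t$ is degenerate, and that for some $t$ there is a smooth odd $n\ne0$ with $N_t\pm n>0$ and
\begin{equation}\label{two}
E(N_t+n)=E(N_t-n)\ .
\end{equation}
In both statements $E$ and $M$ are formed with $B_t$.

To see this, consider $n\mapsto U[N_t+n]$ near zero on the odd functions in $H^3$. This functional is even, so $n=0$ is a critical point. By (\ref{normal}) its Hessian is a positive definite operator plus a compact one. It is therefore Fredholm, with finite Morse index. It depends analytically on $t$ and is invertible at $t=0$, so it is singular for only finitely many $t\in[0,1]$. By (b) there is a $t_1$ near $1$ where it is invertible and has positive index. Hence the Hessian has a kernel at some intermediate $t$. Since $M$ commutes with $\tau$, this gives an odd, and so non-constant, zero mode of $M$.

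For the second claim we use the following bifurcation theorem \cite{FPR}. Let a $C^2$ path of functionals on a separable Hilbert space have the critical point $0$ with Fredholm Hessians. If the Hessians at the two ends are invertible and have different finite Morse indices, then non-zero critical points occur arbitrarily close to $0$ along the path.

At such a critical point the odd part of $E(N_t+n)$ vanishes, which is (\ref{two}). Let $\phi_\pm=\ln(N_t\pm n)$. If $n\in H^m$, then (\ref{semi}) and (\ref{two}) give $\phi_+-\phi_-\in H^{m+1}$. So $n=N_t\tanh\frac12(\phi_+-\phi_-)$ lies in $H^{m+1}$, and by induction it is smooth. This proves the claim.

The two lapses $N_t\pm n$ are not proportional, and both solve $\mathcal C=0$ with the $\tau$-invariant source $h=-E(N_t+n)$. Likewise, the degenerate lapse solves $\mathcal C=0$ with the $\tau$-invariant source $h=-E(N_t)$. If $g$ is flat and $B,N$ depend only on $x^1$, the whole argument applies within the functions of $x^1$.

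\paragraph{Non-convex potentials.}
Suppose that $W$ is not convex at some point of some metric. In normal coordinates the relevant finite jet of this metric is that of $\delta_{ij}+\gamma_{ij}(\bx)$, with a polynomial $\gamma_{ij}=O(|\bx|^2)$. On the quotient torus $\Sigma/\tau=\mathbb R^3/(\ell\mathbb Z)^3$ take
\begin{equation}
g_{ij}=\delta_{ij}+\chi(\bx/\ell)\gamma_{ij}(\bx)\ ,
\end{equation}
where $\chi$ is a cutoff equal to one near the origin. After rescaling to unit size, this metric tends to the flat one as $\ell\to0$, and the couplings of dimension below six tend to zero. The rescaled form $U''$ at $B=N=1$ therefore tends to $2\int|\nabla^3n|^2$ as a form on $H^3$. So (a) holds for small $\ell$.

Metrics without Killing vectors are dense on a closed three-manifold \cite{Ebin}. Both (a) and non-convexity at the origin are open conditions, so we may assume that $\Sigma/\tau$ has no Killing vectors. Now choose an invariant $N$ and an odd $n$ whose jets make $\partial^2W(\delta X,\delta X)$ negative at the origin. Choose an invariant $B>0$ concentrated near the origin and its image under $\tau$. Then (\ref{hess}) gives (b).

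It remains to realize a given invariant $h$ by momenta that obey $\mH_i=0$. We work on $\Sigma/\tau$, with the field $B_t$ now called $B$. For a large constant $T$ set
\begin{equation}
p^{ij}=\sqrt g\,(Tg^{ij}+T^{-1}q^{ij})\ ,\qquad\pi=\sqrt g\,T^{-1}\varpi\ ,\qquad q_{ij}=\nabla_i\xi_j+\nabla_j\xi_i\ .
\end{equation}
The momentum constraint reads $2\nabla^jq_{ij}=\varpi\,\partial_iB$. The operator acting on $\xi$ is elliptic and self-adjoint, and its kernel consists of Killing vectors, so it is invertible. This defines a bounded linear map $\varpi\mapsto q[\varpi]$ from $H^m$ to $H^{m+1}$. By (\ref{HT}), the condition $\mH_T=\sigma\sqrt g\,h$ becomes
\begin{equation}\label{fix}
\varpi=-\mu f+\mu T^{-2}\mathcal K(q[\varpi],\varpi)\ ,\qquad f=\sigma h-BA+F(A)-2\mu\Delta B\ ,
\end{equation}
where $\mathcal K$ is a pointwise quadratic form independent of $T$. For large $T$ the right side is a contraction on the unit ball of $H^2$ centred at $-\mu f$, so there is a solution. For large $T$ it is also pointwise a simple root of (\ref{fix}), and hence a smooth function of $\bx$ and $q$. Since $q$ has one more derivative than $\varpi$, both are smooth. Lifting the data to $\Sigma$ completes the construction.

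\begin{result}\label{r3}
(i) In either theory, let $V$ be strictly convex. Then for all canonical data on every $\Sigma$, equation (\ref{lapse}) has exactly one solution, and it is non-degenerate. The constraint $\mathcal C=0$ is solvable if and only if $\varepsilon(y)=0$, and the reduction (\ref{Hred}) is global.

(ii) In the $F(R)$ theory, let $V$ be non-convex. Then on a three-torus there is a solution of all constraints with a degenerate lapse. There are also data with $\mH_i=0$ for which $\mathcal C=0$ has two non-proportional positive solutions.
\end{result}

Only the convex potentials that are not strictly convex are left undecided. The second case is the generic one. Indeed, $W$ is affine in $X_5$, so convexity forces the coefficient of $X_1X_5$ to vanish. Thus (ii) applies to an open dense set of couplings.

\section{Uniqueness of the Lapse in Healthy Extended Ho\v{r}ava-Lifshitz Gravity}\label{sixth}

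When $B=1$ we can no longer localize (\ref{hess}), and total derivatives may compensate for a lack of pointwise convexity. We now determine when they do so for plane symmetric lapses. We take $\lambda>1/3$, a flat torus and $N=N(x)$ with $x=x^1$. Put
\begin{equation}
a=N'/N\ ,\qquad b=N''/N\ ,\qquad c=N'''/N\ ,
\end{equation}
so that $a'=b-a^2$ and $b'=c-ab$. We write $\simeq$ for equality under $\int N\,dx$. Then $Z'+aZ\simeq0$ for any $Z$. The choices $Z=ab^2$, $a^3b$ and $a^5$ give
\begin{equation}\label{rel}
abc\simeq a^2b^2-\tfrac12b^3\ ,\qquad a^3c\simeq3a^4b-3a^2b^2\ ,\qquad a^4b\simeq\tfrac45a^6\ .
\end{equation}
Similarly, $Z=ab$, $a^3$ and $a$ remove $ac$, $a^2b$ and $b$. So every potential reduces to
\begin{equation}\label{plane}
W\simeq c^2+\beta b^3+\gamma a^2b^2+\kappa'a^6+r_1a^2+r_2b^2+r_3a^4+\text{const}\ .
\end{equation}
The numbers $\beta$ and $\gamma$ depend only on the curvature free terms of dimension six, and not on the coupling of $(a_ia^i)^3$.

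For $\delta N=N\psi$ and $f=\psi'$, the variations of $a,b,c$ are
\begin{equation}
f\ ,\qquad u=f'+2af\ ,\qquad w=f''+3af'+3bf=u'+au+bf\ .
\end{equation}
Let $Y_1=bf$, $Y_2=au$ and $Y_3=a^2f$. By (\ref{hess}), the dimension six part of $\frac12U''$ per unit transverse area is
\begin{equation}
Q=\int N\big[w^2+3\beta bu^2+\gamma(Y_1^2+4Y_1Y_2+Y_2^2)+15\kappa'Y_3^2\big]dx\ .
\end{equation}
The choices $Z=au^2$ and $Z=a^2fu$ give
\begin{align}
bu^2&\simeq-2wY_2+2Y_2^2+2Y_1Y_2\ ,\nonumber\\
0&\simeq2Y_1Y_2+Y_2^2+Y_3(w-Y_1-4Y_2)\ .
\end{align}
We substitute the first relation and add $\theta=-3\beta-\frac32\gamma$ times the second. The result is
\begin{align}
Q=\int N\Big[&(w-3\beta Y_2)^2+\gamma\big(Y_1+\tfrac12Y_2\big)^2+\Gamma Y_2^2\nonumber\\
&+15\kappa'Y_3^2+\theta Y_3(w-Y_1-4Y_2)\Big]dx\ ,\label{sos}
\end{align}
where
\begin{equation}
\Gamma=\tfrac34\big(4\beta(1-3\beta)-\gamma\big)\ .
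\end{equation}
If $\gamma>0$ and $\Gamma>0$, the first line is positive definite in $(w,Y_1,Y_2)$. Then $Q\ge0$ for large $\kappa'$. If also $r_1>0$ and $r_2,r_3\ge0$, it follows that $U$ is strictly convex on normalized plane symmetric lapses.

Conversely, we show that $Q$ takes negative values, for every $\kappa'$, if $\gamma<0$ or $\Gamma<0$. We first work on the line. Let $\eta$ be a smooth odd function supported in $0<|x|<1$. Let $\chi$ be an even cutoff equal to one on $[-1,1]$. For small $\delta$ set
\begin{equation}
a=\delta^{-1/2}\eta(x/\delta)\ ,\qquad\phi=\int_{-\infty}^xa\,dx'\ ,\qquad r=3\int_0^x(\beta\phi-x'a)\,dx'\ ,
\end{equation}
and take $f=\chi\,(x+r)$. Since $a$ and $f$ are odd, both $\phi$ and $\psi=\int_{-\infty}^xf\,dx'$ have compact support. The functions $\phi$ and $r'$ are $O(\delta^{1/2})$ and vanish for $|x|\ge\delta$. Hence $r=O(\delta^{3/2})$, and $N\to1$ uniformly.

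On $|x|\le\delta$ we have $r''=3\beta a-3a-3xa'$, and therefore
\begin{equation}
Y_1=xa'+O(1)\ ,\quad Y_2=a+O(1)\ ,\quad Y_3=O(1)\ ,\quad w=3\beta a+O(1)\ .
\end{equation}
Here $a$ and $xa'$ are $O(\delta^{-1/2})$, so the $O(1)$ terms contribute $O(\delta^{1/2})$ to $Q$. Outside this interval the $Y_i$ vanish and $w=(x\chi)''+O(\delta^{3/2})$. Thus (\ref{sos}) gives
\begin{equation}\label{limit}
\lim_{\delta\to0}Q=\int\big((x\chi)''\big)^2dx+\gamma\int\big(x\eta'+\tfrac12\eta\big)^2dx+\Gamma\int\eta^2dx\ .
\end{equation}
For $x>0$ write $\eta=x^{-1/2}\zeta(\ln x)$, with $\zeta$ compactly supported in $(-\infty,0)$. The last two terms become $2\int(\gamma\zeta'^2+\Gamma\zeta^2)$. If $\gamma<0$, this is negative for a rapidly oscillating $\zeta$. If $\Gamma<0$, it is negative for a slowly varying $\zeta$. Multiplying $\zeta$ by a large constant makes (\ref{limit}) negative.

The form $Q$ is scale covariant, so we can shrink $\phi$ and $\psi$ to fit in an interval of length $\ell$. For small $\ell$ the terms of dimension six dominate those with $r_1,r_2,r_3$. Extend $\phi$ periodically and $\psi$ antiperiodically under $\tau$. Then conditions (a) and (b) of section \ref{fifth} hold within the functions of $x$. We obtain a source $h(x)$ with a degenerate lapse, and a source $h(x)$ with two lapses.

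Any source $h(x)$ is realized by
\begin{equation}
p^{ij}=\frac p3\delta^{ij}+q(x)\,e^{ij}(x)\ ,\qquad q=\Big(\sigma h+\frac{p^2}{3(3\lambda-1)}\Big)^{1/2}\ .
\end{equation}
Here $p$ is a large constant, and $e^{ij}(x)$ is any traceless symmetric tensor of unit norm in the $(x^2,x^3)$ plane. These momenta satisfy $\partial_jp^{ij}=0$, and (\ref{HTord}) gives $\mH_T=\sigma h$. Since $e^{ij}$ is arbitrary, the data need not be invariant under the shift $\tau$ that exchanges the two lapses.

\begin{result}\label{r4}
Consider the ordinary theory with $\lambda>1/3$.

(i) Suppose that the condition
\begin{equation}\label{window}
0\le\gamma\le4\beta(1-3\beta)
\end{equation}
fails. Then, whatever the remaining couplings, on a flat torus there is a solution of all constraints with a degenerate lapse. There are also data with $\mH_i=0$ for which $\mathcal C=0$ has two non-proportional positive solutions.

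(ii) Suppose that both inequalities in (\ref{window}) are strict, that $\kappa'$ is large enough, and that $r_1>0$ and $r_2,r_3\ge0$. Then on a flat torus equation (\ref{lapse}) has at most one plane symmetric solution, and this solution has no non-constant plane symmetric zero mode.
\end{result}

We apply this to the two simplest sixth order operators. Using $a''=c-3ab+2a^3$ and (\ref{rel}), we find
\begin{align}
a_i\Delta^2a^i&\simeq c\,a''\simeq c^2+\tfrac32b^3-9a^2b^2+\tfrac{24}5a^6\ ,\nonumber\\
|\nabla\Delta\ln N|^2&=a''^2\simeq c^2+3b^3-9a^2b^2+4a^6\ .
\end{align}
Both have $\gamma=-9$ and violate (\ref{window}). Adding $(a_ia^i)^3$, curvature terms or operators of lower dimension cannot restore uniqueness. In contrast, the operator $|\nabla\Delta N|^2/N^2$ of (\ref{example}) has the same quadratic part and lies at $\beta=\gamma=0$. Whether the lapse is a function of the canonical variables is therefore decided by interaction terms, which the propagators do not see.

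Several questions remain. We have not decided existence for non-convex potentials below the threshold $\kappa_*$. In the ordinary theory we have not decided full three-dimensional uniqueness inside (\ref{window}), except for strictly convex potentials. We have also not treated asymptotically flat slices, or the time evolution through a degenerate point.

\begin{thebibliography}{99}

\bibitem{Horava} P.~Ho\v{r}ava, \emph{Quantum Gravity at a Lifshitz Point}, Phys.\ Rev.\ D {\bf 79} (2009) 084008 [arXiv:0901.3775].

\bibitem{BPS} D.~Blas, O.~Pujol\`as and S.~Sibiryakov, \emph{Consistent Extension of Ho\v{r}ava Gravity}, Phys.\ Rev.\ Lett.\ {\bf 104} (2010) 181302 [arXiv:0909.3525].

\bibitem{CNOOT} M.~Chaichian, S.~Nojiri, S.~D.~Odintsov, M.~Oksanen and A.~Tureanu, \emph{Modified $F(R)$ Ho\v{r}ava-Lifshitz gravity: a way to accelerating FRW cosmology}, arXiv:1001.4102.

\bibitem{Kluson} J.~Kluso\v{n}, \emph{Note About Hamiltonian Formalism of Modified $F(R)$ Ho\v{r}ava-Lifshitz Gravities and Their Healthy Extension}, arXiv:1002.4859; \emph{Note About Hamiltonian Formalism of Healthy Extended Ho\v{r}ava-Lifshitz Gravity}, JHEP {\bf 07} (2010) 038 [arXiv:1004.3428].

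\bibitem{DJ} W.~Donnelly and T.~Jacobson, \emph{Hamiltonian structure of Ho\v{r}ava gravity}, arXiv:1106.2131.

\bibitem{BR} J.~Bellor\'{\i}n and A.~Restuccia, \emph{Consistency of the Hamiltonian formulation of the lowest-order effective action of the complete Ho\v{r}ava theory}, arXiv:1106.5766.

\bibitem{BRS} J.~Bellor\'{\i}n, A.~Restuccia and A.~Sotomayor, \emph{Non-perturbative analysis of the constraints and the positivity of the energy of the complete Ho\v{r}ava theory}, arXiv:1205.2284.

\bibitem{BBD} J.~Bellor\'{\i}n, C.~B\'orquez and B.~Droguett, \emph{Cancellation of divergences in the nonprojectable Ho\v{r}ava theory}, arXiv:2207.08938.

\bibitem{BDHRS} D.~Blas, F.~Del Porro, M.~Herrero-Valea, J.~Radkovski and S.~Sibiryakov, \emph{Quantizing non-projectable Ho\v{r}ava gravity with Lagrangian path integral}, arXiv:2512.14864.

\bibitem{Bobkov} S.~G.~Bobkov, \emph{Fisher-type information involving higher order derivatives}, arXiv:2412.10200.

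\bibitem{JM} A.~J\"ungel and D.~Matthes, \emph{The Derrida-Lebowitz-Speer-Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J.\ Math.\ Anal.\ {\bf 39} (2008) 1996.

\bibitem{BOP} T.~W.~Baumgarte, N.~\'O~Murchadha and H.~P.~Pfeiffer, \emph{The Einstein constraints: uniqueness and non-uniqueness in the conformal thin sandwich approach}, arXiv:gr-qc/0610120.

\bibitem{COT} M.~Chaichian, M.~Oksanen and A.~Tureanu, \emph{Hamiltonian analysis of non-projectable modified $F(R)$ Ho\v{r}ava-Lifshitz gravity}, arXiv:1006.3235.

\bibitem{Smale} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer.\ J.\ Math.\ {\bf 87} (1965) 861.

\bibitem{FPR} P.~M.~Fitzpatrick, J.~Pejsachowicz and L.~Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals, Part I}, J.\ Funct.\ Anal.\ {\bf 162} (1999) 52.

\bibitem{Ebin} D.~G.~Ebin, \emph{The manifold of Riemannian metrics}, Proc.\ Sympos.\ Pure Math.\ {\bf 15} (1970) 11.

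\end{thebibliography}
\end{document}
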